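# Poincaré recurrences and nearly closed cantori in symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the effect on Poincaré recurrences of cantori that are just past their breakup. Their flux vanishes as a power $\eta=3.012$ of the distance from breakup, so the residence times behind them have a heavy tail. We include this tail in the Meiss–Ott Markov tree and solve the resulting model. The Poincaré exponent obeys a new dispersion relation. With the original Meiss–Ott constants and no fitted parameter it gives $\beta=1.60$ instead of $1.96$, close to the values $1.57$–$1.59$ found in simulations. The rescaled recurrence probability converges to a stable law, the local exponent fluctuates at all times, and surviving trajectories localize behind a few secondary barriers. The ensemble mean has the smaller exponent $1+1/\eta=1.332$. These results are proved for the tree. For maps, the lower bounds on survival hold under stated assumptions on the fluxes.

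## 1 Introduction

A statistical description of deterministic motion depends on how quickly trajectories leave any given part of phase space. When chaos coexists with stable islands, they leave slowly. The usual example is the Chirikov standard map [1]

$$\bar y=y+\frac{K}{2\pi}\sin(2\pi x),\qquad \bar x=x+\bar y \pmod 1. \tag{1}$$

Its golden invariant curve breaks at $K_g=0.9716\ldots$ [2,3] and leaves a cantorus. The area crossing this cantorus per iteration scales as $(K-K_g)^\eta$ with $\eta=3.012$. The same exponent is expected for every noble curve, including those around secondary islands [3,4].

In such maps the probability of a recurrence time longer than $t$ decays as $P(t)\sim t^{-\beta}$, with $\beta\approx1.5$ [5,6]. Scaling at the golden curve alone predicts $\beta\approx3$ [7,8]. Meiss and Ott added islands around islands in a self-similar Markov tree and obtained $\beta=1.96$ [9]. The importance of secondary resonances was seen numerically in [10].

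Cristadoro and Ketzmerick [11] made the scaling factors of the tree random. They conjectured a universal exponent, measured $1.57\pm0.03$ on an ensemble of maps, and left its theoretical derivation open. Frahm and Shepelyansky [12] reached $t=10^{10}$ and fitted $\beta=1.587$ for map (1) at $K_g$ and $\beta=1.706$ for the separatrix map. They also found strong fluctuations and localized eigenstates of the Ulam matrix, and asked for a tree theory of these effects.

Ceder and Agam [13] treated weak uncorrelated disorder of the transition rates, which is the closest model to ours. They found fluctuations of the local exponent that decay very slowly. Alus, Fishman and Meiss [14] obtained $\beta\approx1.58$ by simulating trees with numerically sampled scaling factors. They used periodic orbits in place of cantori to estimate fluxes, and asked whether the fluctuations survive as $t\to\infty$.

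Here we take into account that, among the infinitely many cantori of the hierarchy, some happen to be very close to breakup. They form deep traps, as in Bouchaud's model of glasses [15]. If $w_i$ and $\epsilon_i$ are the Meiss–Ott ratios of fluxes and rates, we show that their relation $\sum_i w_i\epsilon_i^{-\beta}=1$ is replaced by

$$\sum_i\left(w_i\epsilon_i^{-\beta}\right)^{\theta}=1,\qquad \theta=\frac{1}{\eta(\beta-1)}. \tag{2}$$

Section 2 treats a single cantorus of a map. Section 3 introduces the tree and gives a decay criterion for arbitrary geometry. Section 4 proves (2), and Section 5 determines the fluctuations and localization. Section 6 compares the results with published simulations.

We put $\alpha=1/\eta\in(0,1)$. The letter $C$ denotes positive constants independent of $t$.

## 2 Flux through a nearly closed cantorus

Let $f$ be an area-preserving map of the torus, $\mu$ the area, and $H$ an absorbing region, such as the strip $|y|<0.05$ of [12]. Let $\tau$ be the first entrance time to $H$, and $P(t)$ the fraction of $H$ with return time larger than $t$. The survival function satisfies the standard identity [16]

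$$Q(t):=\mu\{t<\tau<\infty\}=\mu(H)\sum_{n>t}P(n).$$

Consider a region $D$ disjoint from $H$, with accessible area $A=\mu(D\cap\{\tau<\infty\})$ and flux $\Phi=\mu(D\setminus f^{-1}D)$. A point of $D$ with $\tau\le t$ must visit $D\setminus f^{-1}D$ at one of the times $0,\dots,t-1$. Hence

$$Q(t)\ge A-t\Phi. \tag{3}$$

Apply this to map (1), with $D$ the region between the two symmetric golden cantori. Assume that, for $K$ slightly above $K_g$,

- the flux satisfies $\Phi\le C(K-K_g)^\eta$;
- the accessible area satisfies $A\ge A_0>0$.

Both properties are accepted on numerical grounds, and we do not prove them. They give $Q(t)\ge A_0/2$ whenever $0<K-K_g\le(A_0/2Ct)^\alpha$. Therefore, on any parameter interval with $K_g$ in its interior,

$$\int Q(t)\,dK\ge C^{-1}t^{-\alpha}. \tag{4}$$

The arithmetic mean of $P(t)$ over $K$ thus cannot be $O(t^{-\beta})$ for any $\beta>1+\alpha=1.332$.

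This bound comes from rare values of $K$. A single map, however, has infinitely many cantori, and so samples such rare events by itself.

## 3 Markov tree with nearly closed cantori

The states $v$ form a locally finite tree with root $\varnothing$. The parent of $v$ is $v^-$, and the parent of the root is absorbing. State $v$ has area $m_v>0$, with $\sum_v m_v=1$. The subtree starting at $v$ has indicator function $1_v$ and area $A_v$.

The barrier between $v$ and $v^-$ has flux $\Phi_v$, and we fix the time unit by $\Phi_\varnothing=1$. A trajectory in state $u$ crosses an adjacent barrier of flux $\Phi$ at rate $\Phi/m_u$. We assume that the total jump rates are bounded. The generator $L$ is then self-adjoint in $\ell^2(m)$, and

$$\langle g,-Lg\rangle=\sum_v\Phi_v\,\big(g(v)-g(v^-)\big)^2,$$

where $g=0$ at the absorbing state.

The function $\rho_t=e^{tL}1$ gives the survival probability from each state. By reversibility it is also the density of survivors from a uniform start. Put

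$$Q_v(t)=\langle1_v,\rho_t\rangle,\qquad Q=Q_\varnothing,\qquad P(t)=\rho_t(\varnothing)=-Q'(t).$$

By the spectral theorem, $Q$ is a mixture of decaying exponentials.

The residence time behind barrier $v$ is $T_v=A_v/\Phi_v$. We write

$$T_v=n_v/\xi_v,$$

where $n_v$ is the regular time scale of that part of the hierarchy, and $\xi_v\in(0,1]$ measures how far the cantorus is open. At the root, $n_\varnothing=\xi_\varnothing=1$.

Near breakup $\xi_v\propto u_v^\eta$, where $u_v$ is the renormalized distance from breakup. If $u_v$ has a finite positive density at zero, then

$$\Pr(\xi_v\le x)=(c+o(1))\,x^\alpha\quad (x\to0),\qquad c>0. \tag{5}$$

**Our model assumption** is that the $\xi_v$, $v\ne\varnothing$, have a common law satisfying (5) and are pairwise independent. Consequently $\Pr(\xi_v\le x)\le Cx^\alpha$ for all $x>0$, and $\Pr(\xi_v\le x)\ge x^\alpha/C$ for $x\le1$ and $v\neq\varnothing$.

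Each $\xi_v$ affects one barrier only. This differs from the multiplicative disorder of [11], where a small factor is inherited by all descendants.

In [11], $Q$ is approximated by a sum of exponentials. The following bounds replace that approximation. Write $\varphi(y)=y/(1+y)$ and $\hat Q(t)=\int_0^\infty e^{-r}Q(rt)\,dr$.

**Lemma.** *For every choice of fluxes,*

$$Q_v(t)\ge\langle 1_v,e^{tL}1_v\rangle\ge A_ve^{-t/T_v}, \tag{6}$$

$$\tfrac12Q(t)\le\hat Q(t)\le\sum_vA_v\,\varphi(T_v/t). \tag{7}$$

*Proof.* The first inequality in (6) holds because $e^{tL}$ preserves positivity. The second is Jensen's inequality for the spectral measure of $1_v$, since $\|1_v\|^2=A_v$ and $\langle1_v,-L1_v\rangle=\Phi_v$. The first inequality in (7) holds because $Q$ decreases.

For the last one, let $g=(1-tL)^{-1}1$, so that $0\le g\le1$ and $\hat Q=\langle1,g\rangle$. Put $d_v=g(v)-g(v^-)$. Pairing the equation $1-g=-tLg$ with $1_v$ gives

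$$t\Phi_vd_v=\langle1_v,1-g\rangle\ge0.$$

Thus $g$ increases along branches, and $g\ge g(v)\ge d_v$ on the subtree of $v$. It follows that $t\Phi_vd_v\le A_v(1-d_v)$, that is, $d_v\le\varphi(T_v/t)$. Finally $g=\sum_vd_v1_v$, so $\hat Q=\sum_vA_vd_v$. ∎

**Theorem 1.** *Let $\alpha<s<1$, and consider the series*

$$\sum_vA_v^{\alpha/s}\,n_v^\alpha. \tag{8}$$

*If it converges, then $t^sQ(t)\to0$ almost surely. If it diverges, then $\limsup t^sQ(t)=\infty$ almost surely.*

*Proof.* For $z>0$ we have $\Pr(A_vT_v^s>z)\le C(A_vn_v^s/z)^{\alpha/s}$. Integration over $0<z<1$ gives

$$\mathbb E\min(1,A_vT_v^s)\le CA_v^{\alpha/s}n_v^\alpha.$$

If (8) converges, then $\sum_vA_vT_v^s<\infty$ almost surely. Each term $t^sA_v\varphi(T_v/t)$ is at most $A_vT_v^s$ and tends to zero. Dominated convergence in (7) proves the first claim.

If (8) diverges, then $\sum_v\Pr(A_vT_v^s\ge M)=\infty$ for every $M$. By the Borel–Cantelli lemma for pairwise independent events, infinitely many of these events occur. Along them $A_v\to0$, so $T_v\to\infty$. By (6), $T_v^sQ(T_v)\ge M/e$. ∎

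The divergence half does not need the Markov approximation. Suppose that a random map has regions disjoint from $H$, with accessible areas at least $A_v\to0$ and fluxes at most $\xi_vA_v/n_v$. Then (3) gives $Q(\lfloor T_v/2\rfloor)\ge A_v/2$, which replaces (6) in the proof.

Theorem 1 also covers random geometry. On a binary tree, let the pairs $(a,\nu)=(A_v/A_{v^-},\,n_v/n_{v^-})$ be independent, identically distributed and independent of the $\xi_v$, with $a\le a_*<1/2$ and $\nu>1$. A sum over this tree of products of independent copies of $X>0$ converges almost surely if $\min_{0\le\sigma\le1}\mathbb EX^\sigma<1/2$. It diverges almost surely if this minimum exceeds $1/2$ [17]. The threshold for (8) is therefore

$$\min_{0\le\sigma\le\alpha/s}\mathbb E\,(a\nu^s)^\sigma=\tfrac12.$$

This is the criterion of [11], with the range of $\sigma$ cut from $[0,1]$ down to $[0,\alpha/s]$.

## 4 Poincaré exponent of the self-similar tree

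Now let every state have $b\ge2$ daughters $vi$, with

$$A_{vi}=a_iA_v,\qquad n_{vi}=\nu_in_v,\qquad \sum_ia_i<1,\qquad \nu_i>1.$$

The jump rates are then bounded. In the Meiss–Ott notation, $w_i=a_i/\nu_i$ and $\epsilon_i=1/\nu_i$. Define $\theta$, $s$ and $\beta$ by

$$\sum_ia_i^\theta\nu_i^\alpha=1,\qquad s=\alpha/\theta,\qquad \beta=1+s. \tag{9}$$

The sum decreases in $\theta$, so the root is unique, and (9) is the same as (2). We assume $\alpha<\theta<1$, which holds for the constants used in Section 6.

**Theorem 2.** *Almost surely, for all large $t$,*

$$t^{-\beta}(\ln t)^{-C}\le P(t)\le t^{-\beta}(\ln t)^{C}.$$

*The ensemble mean satisfies $C^{-1}t^{-1-\alpha}\le\mathbb EP(t)\le Ct^{-1-\alpha}$ for large $t$. Moreover $1+\alpha<\beta<\beta_{\rm MO}$, where $\beta_{\rm MO}$ is the Meiss–Ott exponent.*

We first collect some estimates. Put

$$x_v=t^sA_v,\qquad y_v=T_v/t,\qquad p_v=A_v^\theta n_v^\alpha,$$

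so that $(n_v/t)^\alpha=p_vx_v^{-\theta}$.

By (9), $p_v$ is the probability that a random branch passes through $v$, when each step chooses daughter $i$ with probability $p_i=a_i^\theta\nu_i^\alpha$. Along every branch $x_v$ decreases geometrically. Summing along the branch and averaging gives, for $r,z>0$,

$$\sum_{x_v\ge z}p_vx_v^{-r}\le C_rz^{-r},\qquad \sum_{x_v\le z}p_vx_v^{r}\le C_rz^{r}. \tag{10}$$

If $z\le t^s\min_i a_i$, every branch contains a non-root vertex with $z\le x_v<z/\min_i a_i$. Hence

$$\sum_{v\ne\varnothing,\ x_v\ge z}p_vx_v^{-\theta}\ge z^{-\theta}/C. \tag{11}$$

Since all $p_i<1$, we can fix $\kappa\in(0,\theta)$ with $p_i\le a_i^\kappa$. Then

$$(n_v/t)^\alpha=p_vx_v^{-\theta}\le t^{-s\kappa}x_v^{\kappa-\theta}. \tag{12}$$

Finally, $\Pr(y_v\ge y)\le Cp_vx_v^{-\theta}y^{-\alpha}$. Integration gives, for $u,w>0$,

$$\mathbb E\min(u,wy_v)\le Cp_vx_v^{-\theta}\,w^\alpha u^{1-\alpha}. \tag{13}$$

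*Proof of Theorem 2.* Let $Z_t=\sum_vx_v\varphi(y_v)$, so that $t^sQ(t)\le2Z_t$ by (7). For $z>0$ put $X_v=x_v/z$, and use (13) with $u=\min(1,X_v)$ and $w=X_v$. Together with (10), this gives

$$\Pr(Z_t>z)\le\sum_v\mathbb E\min\big(1,X_v\varphi(y_v)\big)\le Cz^{-\theta}\sum_vp_v\min\big(X_v^{1-\theta},X_v^{\alpha-\theta}\big)\le Cz^{-\theta}. \tag{14}$$

With $z=(\ln t)^{2/\theta}$, these probabilities are summable along $t=2^k$.

For the lower bound, put $\delta=(\ln t)^{-2/\theta}$. Let $N$ count the non-root vertices with $x_v\ge\delta$ and $y_v\ge1$. For large $t$, (12) shows that $x_v\ge\delta$ implies $n_v\le t$. Then (5) and (11) give $\mathbb EN\ge(\ln t)^2/C$.

Pairwise independence gives $\operatorname{Var}N\le\mathbb EN$. Hence $\Pr(N=0)\le C(\ln t)^{-2}$, which is also summable along $t=2^k$. If $N\ge1$, then $t^sQ(t)\ge\delta/e$ by (6).

The Borel–Cantelli lemma and monotonicity of $Q$ now show that, almost surely for large $t$,

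$$C^{-1}(\ln t)^{-2/\theta}\le t^sQ(t)\le C(\ln t)^{2/\theta}. \tag{15}$$

As in Section 3, the lower bound also holds for a map with these areas and fluxes.

Since $Q$ is convex and decreasing, for every $M>1$,

$$\frac{Q(t)-Q(Mt)}{Mt}\le P(t)\le\frac{2Q(t/2)}{t}. \tag{16}$$

Take $M$ to be a sufficiently large power of $\ln t$. Then (15) gives $Q(Mt)\le Q(t)/2$, and the bounds on $P$ follow.

For the mean, (7) and (13) give $\mathbb EQ\le Ct^{-\alpha}\sum_vA_vn_v^\alpha$. This series converges because $\theta<1$ implies $\sum_ia_i\nu_i^\alpha<1$. Inequality (6) for one daughter of the root gives $\mathbb EQ\ge t^{-\alpha}/C$. Taking expectations in (16), with a large constant $M$, gives the bounds on $\mathbb EP$.

Finally, $\theta<1$ gives $s>\alpha$. Also $\sum_i(a_i\nu_i^s)^\theta=1$ implies $\sum_ia_i\nu_i^s<1$. The last sum increases with $s$ and equals $1$ at $s=\beta_{\rm MO}-1$, so $\beta<\beta_{\rm MO}$. ∎

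## 5 Fluctuations and localization of long recurrences

In this section the $\xi_v$ are fully independent, and the numbers $\ln a_i$ are not all integer multiples of one number. Put $\ell=\sum_ip_i\ln(1/a_i)$.

Let $\mathcal B_t$ be the set of vertices with $x_v\ge1/\ln t$ and $y_v\ge1/\ln t$. Let $\mathcal A_t$ consist of those with no ancestor in $\mathcal B_t$. We call the subtrees starting in $\mathcal A_t$ the *traps*. They are disjoint.

**Theorem 3.** *As $t\to\infty$, the following hold.*

*(a) The variable $t^\beta P(t)$ converges in law to a positive stable variable $S$, with*

$$\mathbb Ee^{-zS}=e^{-Bz^\theta},\qquad B=\frac{c\,\alpha\,\Gamma(1-\theta)\,\Gamma(\alpha+\theta)}{\ell\,\theta^{1+\alpha+\theta}}.$$

*(b) The local exponent $-tP'(t)/P(t)$ converges in law to a variable with mean $\beta$ and variance $(1-\theta)\beta/\theta$.*

*(c) The surviving density is flat on each trap and negligible elsewhere:*

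$$\Big\|\rho_t-\sum_{v\in\mathcal A_t}e^{-t/T_v}1_v\Big\|\Big/\|\rho_t\|\to0\quad\text{in probability.}$$

*(d) The traps have a finite participation ratio:*

$$\mathbb E\sum_{v\in\mathcal A_t}(Q_v/Q)^2\to1-\theta.$$

*Any prescribed branch meets $\mathcal A_t$ with probability tending to zero.*

*Proof.* **Small contributions.** For $0<\delta\le1$, let $R_\delta$ be the part of $Z_t$ with $x_v<\delta$ or $y_v<\delta$.

For terms with $x_v<\delta$, use (13) with $u=w=x_v$. By (10), their expected sum is at most $C\delta^{1-\theta}$.

For terms with $y_v<\delta$, truncated at $1$, use $u=\min(1,\delta x_v)$ and $w=x_v$. Splitting the sum at $x_v=1/\delta$ and using (10) gives

$$C\sum_vp_vx_v^{\alpha-\theta}\min(1,\delta x_v)^{1-\alpha}\le C\delta^{\theta-\alpha}.$$

Thus, uniformly in $t$,

$$\mathbb E\min(1,R_\delta)\le C\big(\delta^{1-\theta}+\delta^{\theta-\alpha}\big). \tag{17}$$

**Traps are not nested.** Take $\delta=1/\ln t$. A vertex with $x_v\ge\delta$ belongs to $\mathcal B_t$ with probability at most $C\delta^{-\alpha}p_vx_v^{-\theta}$.

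Conditioning the random branch on passing through $v$ shows, as in (10), that $v$ has on average at most $C\delta^{-\alpha-\theta}p_v$ descendants in $\mathcal B_t$. By (12) and (10), the expected number of ancestor–descendant pairs in $\mathcal B_t$ is at most

$$C\delta^{-2\alpha-\theta}\sum_{x_v\ge\delta}p_v^2x_v^{-\theta}\le C\delta^{\kappa-2\alpha-2\theta}\,t^{-s\kappa}\to0.$$

Hence $\mathcal A_t=\mathcal B_t$ with probability tending to one. By (17),

$$\Delta_t:=Z_t-\sum_{v\in\mathcal A_t}x_v\varphi(y_v)\to0\quad\text{in probability.}$$

Summing (12) along a single branch bounds the probability that it meets $\mathcal B_t$ by $C\delta^{\kappa-\theta-\alpha}t^{-s\kappa}$. This proves the last claim of (d).

**Reduction to independent traps.** Define

$$G(r)=t^sQ(rt)-\sum_{v\in\mathcal A_t}x_ve^{-r/y_v}.$$

By (6), $G\ge0$. By (7), $\int_0^\infty e^{-r}G(r)\,dr\le\Delta_t$.

Each of the two terms of $G$ has the form $\int e^{-\gamma r}\sigma(d\gamma)$, with $\sigma\ge0$ and $\int(1+\gamma)^{-1}\sigma(d\gamma)\le Z_t$. Therefore $|G'''|\le CZ_t$ for $r\ge1$. Taylor's formula on intervals of length $\varepsilon\le1$ gives

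$$\max_{j\le2}\ \sup_{1\le r\le3}|G^{(j)}(r)|\le C\big(\varepsilon Z_t+\varepsilon^{-3}\Delta_t\big).$$

By (14), $Z_t$ is bounded in probability, so the left side tends to zero in probability. In particular, for $j=0,1,2$,

$$(-1)^jt^{s+j}Q^{(j)}(t)=\sum_{v\in\mathcal A_t}x_v\,y_v^{-j}e^{-1/y_v}+o(1), \tag{18}$$

where $o(1)$ is meant in probability.

**Poisson limit.** Along the random branch, $-\ln A_v$ is a non-arithmetic random walk with positive steps of mean $\ell$. The key renewal theorem [18] gives

$$\sum_{x_v\ge x}p_vx_v^{-\theta}\to\frac{x^{-\theta}}{\theta\ell}.$$

By (5) and (12), the events $\{x_v\ge x,\ y_v\ge y\}$ have uniformly small probabilities, whose sum tends to $c\,x^{-\theta}y^{-\alpha}/(\theta\ell)$. The vertices are independent. Hence, on each such quadrant, the points $(x_v,y_v)$ converge to a Poisson process of intensity

$$\frac{c\alpha}{\ell}\,x^{-1-\theta}y^{-1-\alpha}\,dx\,dy. \tag{19}$$

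Since $y^{-j}e^{-1/y}\le C\varphi(y)$, estimate (17) removes the restriction to quadrants. The sums in (18), and the sums of the squares of their terms, thus converge jointly to the corresponding Poisson sums.

**The limit laws.** Change variables in (19) to $k=1/y$ and $u=xke^{-k}$. The intensity becomes

$$\frac{c\alpha}{\ell}\,u^{-1-\theta}du\cdot k^{\alpha+\theta-1}e^{-\theta k}dk.$$

By (18) with $j=1$, the limit of $t^\beta P$ is $S=\sum_i u_i$. Campbell's formula, with $\int_0^\infty(1-e^{-zu})u^{-1-\theta}du=z^\theta\Gamma(1-\theta)/\theta$, gives (a).

The weights $W_i=u_i/S$ have the Poisson–Dirichlet law with parameters $(\theta,0)$, for which $\mathbb E\sum_iW_i^2=1-\theta$ [19]. The marks $k_i$ are independent of the weights and of each other. They have a Gamma law with mean $(\alpha+\theta)/\theta=\beta$ and variance $\beta/\theta$. By (18), the local exponent converges to $\sum_iW_ik_i$, which proves (b).

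For (c), expand the square and use (6):

$$\Big\|\rho_t-\sum_{\mathcal A_t}e^{-t/T_v}1_v\Big\|^2=Q(2t)-2\sum_{\mathcal A_t}e^{-t/T_v}Q_v(t)+\sum_{\mathcal A_t}A_ve^{-2t/T_v}\le t^{-s}G(2).$$

Here $G(2)\to0$, while $t^s\|\rho_t\|^2=t^sQ(2t)$ has an almost surely positive limit in law.

For (d), inequality (6) gives $\sum_{\mathcal A_t}|t^sQ_v-x_ve^{-1/y_v}|\le G(1)\to0$. The limit points $xe^{-1/y}$ again form a Poisson process with intensity proportional to $u^{-1-\theta}du$, so their normalized weights have the same Poisson–Dirichlet law. The sum in (d) is bounded by one, so its mean converges to $1-\theta$. ∎

## 6 Discussion

The Meiss–Ott constants [9] are $(w_1,\epsilon_1)=(0.0531,\,0.382)$ for a step toward a boundary curve, and $(w_2,\epsilon_2)=(0.0142,\,1/7)$ for a step into a secondary island chain. With $\alpha=0.332$, equation (9) reads

$$1.377\,(0.139)^\theta+1.908\,(0.0994)^\theta=1.$$

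Its root is $\theta=0.55$, which satisfies $\alpha<\theta<1$ and gives

$$\beta=1.60 .$$

The constant $c$ in (5) does not enter. The same geometry without nearly closed cantori gives $1.96$. The simulated values are $1.57\pm0.03$ for an ensemble of maps [11] and $1.587$ at $K_g$ [12].

The model also predicts the fluctuations. The stable law has $\operatorname{Var}\ln S=(\pi^2/6)(\theta^{-2}-1)$, so $\log_{10}P$ scatters by about $0.85$ around the power law. Scatter of this size can shift a slope fitted over four to six decades by roughly $0.2$. The values $1.587$ and $1.706$ of [12] are therefore compatible with one exponent, and the ensemble value is the more informative comparison. Theorem 3(b) answers the question of [14] within this model: fluctuations of the local exponent do not die out.

By Theorem 3(d), two independent survivors from a uniform start occupy the same trap with probability tending to $1-\theta=0.45$. In the narrow-disorder regime of [11], the corresponding quantity decays to zero. The traps also leave any fixed branch, including the one that follows the golden curve. This agrees qualitatively with the sticking at individual secondary resonances and the localized slow modes reported in [12]. We have not proved a statement about the Ulam matrix itself.

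Typical and mean decay are different. The mean over the full ensemble has exponent $1.332$, which matches the bound (4) for the map. Any fixed finite sample has exponent $\beta$ at long times, whether it is averaged arithmetically or logarithmically. There is thus no conflict with the logarithmic averages of [11].

These results do not prove a decay law for map (1) at $K_g$. For a map, the lower bounds on survival need the assumed statistics of areas and fluxes, and the upper bounds and limit laws also need the Markov approximation. The value $1.60$ inherits the idealized geometry of [9]; a 20% change in $a_2$ moves it by about $0.03$. A direct test would be to measure fluxes through the cantori themselves and check the tail (5).

## References

1. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
2. J. M. Greene, J. Math. Phys. **20**, 1183 (1979).
3. R. S. MacKay, Physica D **7**, 283 (1983).
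4. R. S. MacKay, J. D. Meiss, I. C. Percival, Physica D **13**, 55 (1984).
5. C. F. F. Karney, Physica D **8**, 360 (1983).
6. B. V. Chirikov, D. L. Shepelyansky, Physica D **13**, 395 (1984).
7. J. D. Hanson, J. R. Cary, J. D. Meiss, J. Stat. Phys. **39**, 327 (1985).
8. B. V. Chirikov, D. L. Shepelyansky, Phys. Rev. Lett. **82**, 528 (1999).
9. J. D. Meiss, E. Ott, Phys. Rev. Lett. **55**, 2741 (1985); Physica D **20**, 387 (1986).
10. M. Weiss, L. Hufnagel, R. Ketzmerick, Phys. Rev. E **67**, 046209 (2003).
11. G. Cristadoro, R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).
12. K. M. Frahm, D. L. Shepelyansky, arXiv:1302.2761 (2013).
13. R. Ceder, O. Agam, Phys. Rev. E **87**, 012918 (2013).
14. O. Alus, S. Fishman, J. D. Meiss, arXiv:1706.02519 (2017).
15. J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).
16. J. D. Meiss, Chaos **7**, 139 (1997).
17. R. Lyons, R. Pemantle, Ann. Probab. **20**, 125 (1992).
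18. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Ch. XI (Wiley, 1971).
19. J. Pitman, M. Yor, Ann. Probab. **25**, 855 (1997).
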